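\documentclass[11pt, reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.07in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\fT}{\mathfrak T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\AvC}{\operatorname{AvC}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\len}{\operatorname{len}}

\title{\bf On the tail of the four-dimensional sandpile avalanche}
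\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Add a grain of sand at the origin to the uniform recurrent Abelian sandpile on $\Z^4$. We prove that the avalanche has at least $n$ topplings with probability $n^{-1/2}(\log n)^{1/2+o(1)}$, that it travels a distance $r$ with probability $r^{-2}(\log r)^{1+o(1)}$, and that a distant vertex $x$ topples with probability of order $\|x\|^{-2}$. This answers questions of Hutchcroft and Sousi.
\end{abstract}

\section{Introduction}

We compute the exponents of the logarithmic corrections to mean-field scaling for avalanches of the Abelian sandpile model in its \emph{upper-critical dimension} $d=4$.

\begin{thm}\label{thm:main}
Let $\nu$ be the law of the uniform recurrent sandpile on $\Z^4$. Add one grain at the origin, let $|\Av|$ be the total number of topplings, and let $\AvC$ be the set of vertices that topple. Then both $\nu(|\AvC|\geq n)$ and $\nu(|\Av|\geq n)$ are equal to
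\[
\frac{(\log n)^{1/2+o(1)}}{\sqrt n}\qquad\text{as $n\to\infty$,}
\]
and
\[
\frac{\log r}{r^2}\preceq \nu\bigl(\AvC\not\subseteq[-r,r]^4\bigr)\leq\frac{(\log r)^{1+o(1)}}{r^2}\qquad\text{as $r\to\infty$.}
\]
\end{thm}

The symbols $\preceq$, $\succeq$ and $\asymp$ denote inequalities and equalities that hold up to positive multiplicative constants. We write $\|x\|$ for the supremum norm and set $\langle x\rangle=2\vee\|x\|$.

The upper bounds in Theorem~\ref{thm:main} are due to Hutchcroft and Sousi \cite{HS}. They also proved the best previous lower bounds, in which the powers of the logarithm are $1/6$ in place of $1/2$ and $2/3$ in place of $1$. They left the true powers as an open problem, commenting that a substantial new idea seemed to be needed. For $d\geq5$ the avalanche tails were found up to constants by Hutchcroft \cite{Hut}. In the physics literature, the critical dimension and its logarithmic corrections are studied in \cite{Pri,KLGP}.

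A second problem raised in \cite{HS} is to find the probability that a given distant vertex topples. Dhar's formula bounds this from above by a multiple of $\langle x\rangle^{-2}$, and Bhupatiraju, Hanson and J\'arai \cite{BHJ} proved a lower bound of order $\langle x\rangle^{-2}(\log\langle x\rangle)^{-1/3}$. We show that there is no logarithmic correction.

\begin{thm}\label{thm:onepoint}
In the setting of Theorem~\ref{thm:main}, we have $\nu(x\in\AvC)\asymp\langle x\rangle^{-2}$ for every $x\in\Z^4$. Consequently, the expected number of topplings at $x$, given that $x$ topples, is bounded uniformly in $x$.
\end{thm}

Angel, Hutchcroft and J\'arai \cite{AHJ} studied the local time of critical branching random walk partly as a model for the number of topplings at a vertex. Theorem~\ref{thm:onepoint} shows that the two models differ in the critical dimension. A critical branching random walk on $\Z^4$ visits $x$ with probability of order $\langle x\rangle^{-2}/\log\langle x\rangle$ \cite{Zhu}, and when it does so the number of visits is of order $\log\langle x\rangle$ \cite{AHJ}.

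An avalanche can be divided into \emph{waves} \cite{IKP}, and a wave chosen uniformly from all waves of all avalanches is a tree in a uniform spanning forest. This gives the upper bounds. The previous lower bounds come from the last wave, which also has a simple description but is less likely to be large by a power of the logarithm. We work instead with the \emph{first} wave, and all our lower bounds hold for it. The main step, Proposition~\ref{prop:main}, says that when a wave reaches a distant vertex, the wave before it is very likely to be of bounded size.

The difficulty is that two consecutive waves are encoded by spanning forests through different bijections. We use two features of Dhar's burning algorithm to get around this. First, the order of burning can be chosen adaptively, which lets us build the forest of one wave while watching the next wave spread. Second, conditioning on a path of the forest leaves a uniform recurrent sandpile off the path, and this sandpile can then be encoded again using a different order. The freedom to vary the order of burning goes back to \cite{CP,GJ}. Pairs of consecutive waves also play a central role in Bou-Rabee's proof that planar avalanches are finite \cite{BR}, which uses the fact that a wave can be stopped only where the tree of its predecessor runs next to untoppled vertices.

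\begin{remark}
In their work on dimension three, Li, Liu and Shiraishi \cite[Section 2.4]{LLS} state that the law of a non-trivial first wave is exactly a constant multiple of the law of a uniform wave. This would make our lower bounds immediate, but it cannot hold as stated, and we do not use it. Applied to the event that the wave contains a given $x\neq0$, it would make the probability that $x$ lies in the first wave equal to the expected number of topplings at $x$. Then $x$ could never lie in a later wave, whereas it does for the maximal configuration on a large box. The four-dimensional problem is listed as open in \cite{LLS}.
\end{remark}

\begin{remark}
The $o(1)$ terms in Theorem~\ref{thm:main} come only from the estimates that we quote from \cite{HS}. We do not determine the tail of the number of topplings at the origin, which is also asked about in \cite{AHJ,HS}.
\end{remark}

\section{Background}

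\subsection{Sandpiles and forests}

Write $B(x,r)=\{y\in\Z^4:\|y-x\|\leq r\}$ and $B(r)=B(0,r)$, and let $\deg_S(z)$ be the number of neighbours of $z$ in $S$. A sandpile on a finite set $D\subseteq\Z^4$ is a function $\eta:D\to\{0,1,\ldots\}$. A vertex with at least $8$ grains may \textbf{topple}, sending one grain to each neighbour; grains that leave $D$ are lost. It is convenient to work with $\xi=7-\eta$. By the burning test \cite{Dhar,MD}, $\eta$ is recurrent if and only if $\xi$ belongs to
\[
\cK(D)=\bigl\{\xi:D\to\{0,1,\ldots\}\ :\ \text{every non-empty $A\subseteq D$ contains $z$ with $\xi(z)<\deg_{A^c}(z)$}\bigr\}.
\]
The uniform measures $\nu_V$ on recurrent sandpiles on boxes $V$ converge weakly to $\nu$ as $V\uparrow\Z^4$ \cite{AJ}.

Let $\xi\in\cK(D)$ and $S\subseteq D^c$. The \textbf{fire} $F_\xi(S)$ is the set obtained from $S$ by repeatedly adding any vertex $z\in D$ that has more than $\xi(z)$ neighbours in the current set. The result does not depend on the order of the additions.

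From now on $V$ is a box centred at the origin and $\Lambda=V\setminus\{0\}$. If $\eta(0)=7$, the \textbf{first wave} $W_1$ consists of the vertices that topple when a grain is added at $0$ and the origin is allowed to topple only once. Thus $W_1=F_{\xi|_\Lambda}(\{0\})$. If $\eta(0)<7$ then $W_1$ is empty. The same definition applies on $\Z^4$, and $W_1\subseteq\AvC$.

Under $\P=\P_V$ we let $\xi$ be uniform on $\cK(\Lambda)$, and define
\[
W=F_\xi(\{0\}),\qquad U=\Z^4\setminus F_\xi(V^c).
\]
Both sets contain the origin. If $\xi$ is regarded as the state between two waves, then $W$ is the wave about to happen and $U$ is the wave that has just happened. We will use only the definitions.

A \textbf{forest on $D$} assigns to each $z\in D$ a neighbour, its parent, in such a way that following parents from any $z$ leads to $D^c$. The first vertex of $D^c$ reached is the \textbf{root} of $z$; a vertex of $D^c$ is its own root. For a path $\gamma=(\gamma_0,\ldots,\gamma_n)$ we write $\len(\gamma)=n$ and $\gamma[0,j]=\{\gamma_0,\ldots,\gamma_j\}$, and we write $\gamma\subseteq T$ if $\gamma_{j-1}$ is the parent of $\gamma_j$ in $T$ for every $j\geq1$. We often identify a path with its set of vertices.

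We recall the stack form of Wilson's algorithm \cite{Wil}; see also \cite[Chapter 4]{LP}. Each vertex of $D$ carries an independent stack of uniformly chosen neighbours, and popping cycles produces a uniform forest on $D$, whatever the order of popping. The \textbf{stack walk} from $y$ is the walk that starts at $y$, reads the original stacks from the top, and stops on reaching $D^c$. It is a simple random walk, and its loop-erasure is the path from $y$ to its root.

The set of vertices with root $0$ in the uniform forest on $\Lambda$ converges in law, as $V\uparrow\Z^4$, to an almost surely finite set $\fT_0$ \cite{JR}. Hutchcroft and Sousi \cite[Theorem 1.6]{HS} proved that
\begin{equation}\label{eq:HS}
\P\bigl(\fT_0\not\subseteq B(r)\bigr)\leq r^{-2}(\log r)^{1+o(1)}.
\end{equation}
The upper bounds of Theorem~\ref{thm:main} are in \cite[Section 1.2]{HS}.

\subsection{Random walk estimates}

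Let $\bP_x$ be the law of a simple random walk $X$ on $\Z^4$ started at $x$, and let $\bG(x,y)\asymp\langle x-y\rangle^{-2}$ be its Green's function. Dhar's formula \cite{Dhar,JR} states that the expected number of topplings at $x$ under $\nu$ is $\bG(0,x)/8$. We use the following standard bounds \cite{LL}, valid for $r,t\geq1$:
\[
\bP_x(X\text{ hits }B(y,r))\preceq\frac{r^2}{\langle x-y\rangle^2},\qquad \bP_x(X_t=y)\preceq t^{-2},\qquad \bP_0\Bigl(\max_{s\leq t}\|X_s\|\geq r\Bigr)\preceq e^{-cr^2/t}.
\]
For a finite set $S$ and $z\in S$, let $e_S(z)$ be the probability that the walk from $z$ never returns to $S$, and let $\capa(S)=\sum_{z}e_S(z)$. The walk from $w$ makes a last visit to $S$ at $z$ with probability $\bG(w,z)e_S(z)$. The key property of four dimensions is that
\begin{equation}\label{eq:cap}
\bE_0\capa(X[0,t])\preceq t/\log t\qquad\text{for every $t\geq2$};
\end{equation}
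see \cite{ASS}. Summing over dyadic shells shows that, uniformly in $a,w\in\Z^4$ and $r\geq s\geq1$,
\begin{equation}\label{eq:conv}
\sum_{z\in B(r)}\bG(a,z)\,(\|z-w\|\vee s)^{-2}\preceq1+\log(r/s).
\end{equation}

We also need a form of Khas'minskii's lemma. Let $(\Phi_n)$ be an increasing adapted process that starts from $0$ and has increments at most $a$. If $\E[\Phi_\infty-\Phi_n\mid\mathcal F_n]\leq a$ for every $n$, then
\begin{equation}\label{eq:khas}
\P(\Phi_\infty\geq3ak)\leq2^{-k}\qquad\text{for every integer $k\geq0$.}
\end{equation}
Indeed, each further increase by $2a$ has conditional probability at most $1/2$, and overshoots by less than $a$.

\section{Burning rules and consecutive waves}

This section develops the combinatorial tools for the proof of the following proposition.

\begin{prop}\label{prop:main}
For every $A<\infty$ there is a constant $C_A$ such that
\[
\P_V\bigl(x\in W,\ v\leq|U|<2v\bigr)\leq C_A(\log v)^{-A}\langle x\rangle^{-2}
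\]
for every $v\geq2$, every box $V\supseteq B(3v)$, and every $x\in V$.
\end{prop}

Let $\xi\in\cK(D)$. We burn $D$ one edge at a time, starting with only $D^c$ burnt. A directed edge $(y,z)$, with tail $y$ and head $z$, is \textbf{available} if $y$ is burnt, $z$ is unburnt, and the edge has not yet been queried. A \textbf{query} of an available edge $(y,z)$ succeeds if exactly $\xi(z)$ edges into $z$ have been queried before. In that case $z$ becomes burnt and $y$ is declared its parent.

A \textbf{burning rule} chooses the next available edge as a function of the earlier queries and their outcomes. These outcomes reveal $\xi$ on the burnt vertices, so the rule may use those values. Whenever a description of a rule leaves a choice, it is resolved by a fixed ordering of the edges.

\begin{lemma}\label{lem:rule}
Fix a burning rule on $D$.
\begin{enumerate}
\item[(a)] The rule defines a bijection $\xi\mapsto T$ from $\cK(D)$ to the forests on $D$.
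\item[(b)] Let $\xi$ be uniform, and let $\gamma$ be a self-avoiding path with $\gamma_0\in D^c$ and all other vertices in $D$. Given that $\gamma\subseteq T$, the restriction of $T$ to $D\setminus\gamma$ is a uniform forest on $D\setminus\gamma$, and the restriction of $\xi$ is uniform on $\cK(D\setminus\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the process stopped with a non-empty unburnt set $A$, then every $z\in A$ would have received $\deg_{A^c}(z)$ failed queries, contradicting $\xi\in\cK(D)$. So it produces a forest.

Conversely, given a forest $T$, run the rule and declare a query $(y,z)$ successful when $y$ is the parent of $z$. Every vertex burns, since as long as some vertex is unburnt there is an unburnt vertex with a burnt parent. Let $\xi(z)$ be the number of failed queries into $z$. Considering the first vertex of a set $A$ to burn shows that $\xi\in\cK(D)$. The two constructions produce the same sequence of queries and outcomes, so they are inverse to each other.

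(b) The claim about $T$ follows from (a). Define a burning rule on $D\setminus\gamma$ by simulating the given rule. A query whose head lies on $\gamma$ is answered internally, as a success exactly when it is an edge $(\gamma_{j-1},\gamma_j)$. Every other query is actually made. When $\gamma\subseteq T$, the numbers of failed queries at the vertices of $D\setminus\gamma$ are the same for the two rules. So $\xi|_{D\setminus\gamma}$ corresponds to $T|_{D\setminus\gamma}$ under the bijection of the new rule, and is uniform.
\end{proof}

Let $S_1,\ldots,S_p$ be a partition of $D^c$. A rule has \textbf{priority order} $S_1,\ldots,S_p$ if it always queries an available edge whose tail has its root in $S_i$ with $i$ minimal. Such a rule completes the fire from $S_1\cup\cdots\cup S_i$ before it makes any other query, so
\begin{equation}\label{eq:priority}
F_\xi(S_1\cup\cdots\cup S_i)=\{z:\text{the root of $z$ lies in }S_1\cup\cdots\cup S_i\}.
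\end{equation}
On $\Lambda$, the set of vertices with root $0$ is therefore $W$ for the priority order $\{0\},V^c$, and $U$ for the priority order $V^c,\{0\}$. In particular, $W$ and $U$ both converge in law to $\fT_0$, and
\begin{equation}\label{eq:onewave}
\P_V(x\in W)=\bP_x(X\text{ hits $0$ before }V^c)\uparrow\frac{\bG(0,x)}{\bG(0,0)}\qquad\text{as $V\uparrow\Z^4$.}
\end{equation}

We now define a rule that builds the forest of $U$ while following the progress of $W$. Suppose that some vertices of $\Lambda$ have been designated as \textbf{gates}, and that each gate $z$ has a distinguished neighbour, its \textbf{entrance}. The edge from the entrance to $z$ is called \textbf{slow}. The \textbf{gate rule} on $\Lambda$ has three phases.

\begin{enumerate}
\item[I.] Query available edges with tail other than $0$ for as long as possible. This burns $\Lambda\setminus U$.
\item[II.] A gate that burns in this phase is initially \emph{closed}. Call an available edge \emph{permitted} if its tail is not a closed gate. Query a permitted edge that is not slow if there is one, and otherwise query a permitted slow edge.

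When no edge is permitted, let $W'$ be the fire from $\{0\}$ in which only vertices that are already burnt may be added, and open all closed gates in $W'$. If this makes some edge permitted, continue as before. If not, the phase ends.
\item[III.] Query the remaining available edges.
\end{enumerate}

This rule has priority order $V^c,\{0\}$. For a path $\gamma$ with $\gamma_0=0$, call an index $j\geq1$ \textbf{special} if $\gamma_j$ is a gate with entrance $\gamma_{j-1}$.

\begin{lemma}\label{lem:gates}
Let $T$ be the forest given by the gate rule, let $\gamma\subseteq T$ be a path with $\gamma_0=0$, and let $\zeta=\xi|_{\Lambda\setminus\gamma}$. There is an index $i_*$ such that $W\subseteq F_\zeta(\gamma[0,i_*])$, and such that for every special $j<i_*$ there is a set $C_j\supseteq U^c\cup\gamma[0,j-1]$ with the following properties.
\begin{enumerate}
\item[(a)] Every $y\in\Lambda\setminus C_j$ that is not a gate has $\deg_{C_j}(y)\leq\xi(y)$.
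\item[(b)] The vertex $\gamma_j$ has at least as many neighbours in $F_\zeta(\gamma[0,j-1])$ as it has in $C_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the end of Phase II, no edge with tail in $W'$ is available. An unburnt vertex $z$ has received at most $\xi(z)$ queries, so it has at most $\xi(z)$ neighbours in $W'$. Hence $W=W'$ at that time, and all of $W$ is burnt. The burnt part of $\gamma$ is an initial segment $\gamma[0,i_*]$. Thus $W\cap\gamma\subseteq\gamma[0,i_*]$, and induction along the fire $W$ gives $W\subseteq F_\zeta(\gamma[0,i_*])$.

Let $j<i_*$ be special, and consider the moment in Phase II at which the slow edge $(\gamma_{j-1},\gamma_j)$ is chosen. Let $C_j$ consist of $U^c$, $\gamma[0,j-1]$, and all burnt vertices that are not gates. No vertex of $C_j$ is a closed gate, because each vertex of $\gamma[0,j-1]$ is the tail of an edge that has been chosen. Since the rule chose a slow edge, every non-slow edge from $C_j$ to an unburnt vertex has already been queried. This gives (a), and it also gives
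\[
\deg_{C_j}(\gamma_j)\leq\xi(\gamma_j)+1.
\]

The edge $(\gamma_j,\gamma_{j+1})$ is also queried in Phase II, so the gate $\gamma_j$ is opened at some time when $\gamma_{j+1},\gamma_{j+2},\ldots$ are all unburnt. At that time $\gamma_j\in W'$. Every vertex added to this fire before $\gamma_j$ belongs to $F_\zeta(\gamma[0,j-1])$, again by induction. So $\gamma_j$ has at least $\xi(\gamma_j)+1$ neighbours in $F_\zeta(\gamma[0,j-1])$, and (b) follows.
\end{proof}

Informally, (b) says that to pass a gate, $W$ must use sources on $\gamma$ to replace all the neighbours that were burnt from the boundary. We will show that it is unlikely to manage this at many gates.

\section{Paths in the forest}

Throughout this section and the next, $v$ is large, $V\supseteq B(3v)$, and $x\in V$. We set
\[
N=\sqrt v,\qquad h=(\log N)^3,\qquad L=\exp\bigl[(\log N)^{1/4}\bigr],\qquad\delta=(\log N)^{-1/3},
\]
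\[
n_+=Nh^4,\qquad R=\sqrt{hn_+},\qquad\rho_i=L^{-i}\sqrt N,\qquad t=\lfloor\rho_5^2/h\rfloor.
\]
Note that $L$ grows faster than any power of $\log N$ and more slowly than any power of $N$. We call a quantity \textbf{negligible} if it is $O(\exp[-c(\log N)^2])$ for some $c>0$. This property survives multiplication by any power of $v$.

For a self-avoiding path $\gamma$ in $V$ with $\gamma_0=0$ and positive length, let $\pi(\gamma)$ be the probability that the uniform forest on $\Lambda$ contains $\gamma$. Say that $X[0,u]$ \textbf{carries} $\gamma$ if $\gamma$ is a subsequence of $(X_0,\ldots,X_u)$.

\begin{lemma}\label{lem:carry}
There is a constant $C$ with the following property. If $\cA$ is a set of such paths of length at most $n$, and $u=\lceil Cn\log(n+1)\rceil$, then
\[
\sum_{\gamma\in\cA}\pi(\gamma)\leq2u\,\bP_0\bigl(X[0,u]\text{ carries some }\gamma\in\cA\bigr).
\]
\end{lemma}

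\begin{proof}
By Wilson's algorithm, $\pi(\gamma)$ is the probability that the walk from the far end of $\gamma$, stopped on leaving $\Lambda$, has the reversal of $\gamma$ as its loop-erasure. Given this event, the erased loops at $\gamma_1,\gamma_2,\ldots$ are independent. Each takes a value $\omega$ in its allowed set of loops with probability $8^{-\len(\omega)}$ divided by a diagonal Green's function, which is at least $1$; see \cite[Section 9.5]{LL}. So each loop has length $s\geq1$ with probability $O(s^{-2})$.

The probability that some loop is longer than $Kn$ is $O(1/K)$, and the loops no longer than $Kn$ have expected total length $O(n\log (Kn))$. For a suitable $C$, the whole walk therefore has length at most $u$ with conditional probability at least $1/2$. It follows that $\pi(\gamma)\leq2\sum_\omega8^{-\len(\omega)}$, where the sum is over walks of length at most $u$ whose loop-erasure is the reversal of $\gamma$. Distinct paths give distinct walks, and the reversal of each walk starts at $0$ and carries the corresponding path. Summing over the length of the walk proves the lemma.
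\end{proof}

Call $\gamma$ \textbf{tame} if
\[
\|\gamma_j\|^2\leq hj\quad\text{for every $j$,}\qquad\text{and}\qquad\sum_{z\in\gamma}\bG(y,z)\leq h\quad\text{for every $y\in\Z^4$.}
\]
A tame path has $O(hs^2)$ vertices in any ball of radius $s\geq1$. A tame path of length at most $n_+$ is contained in $B(R)$.

\begin{lemma}\label{lem:tame}
The sum of $\pi(\gamma)$ over paths of length at most $2v$ that are not tame is negligible.
\end{lemma}

\begin{proof}
The paths of length at most $2v$ that extend a given path $\alpha$ have total weight at most $|B(2v)|\pi(\alpha)$, since different paths with the same far end define disjoint events. By Lemma~\ref{lem:carry} and the Gaussian bound, the paths $\alpha$ of length $j\leq2v$ with $\|\alpha_j\|^2>hj$ have total weight $O(v^2e^{-ch/\log N})$. This deals with the first condition.

For the second, let $u=O(v\log v)$. From any starting point, $\sum_{s\leq u}\bG(X_s,y)$ has mean $O(\log N)$, so by \eqref{eq:khas} it exceeds $h$ with negligible probability. By the maximum principle it is enough to consider $y\in B(u)$. A union bound and Lemma~\ref{lem:carry} complete the proof.
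\end{proof}

Next we show that a random walk trace is hard to hit from most nearby points. Call a set $S\subseteq B(LR)$ \textbf{faint} if
\[
\#\{w\in B(LR):\bP_w(X\text{ hits }S)>\delta\}\leq t^2/L.
\]
Subsets of faint sets are faint. Suppose that $S$ is a union of $k$ faint sets, and that $E$ is an event determined by $X[0,t]$ on which $X_t\in B(LR)$. The Markov property and the bound $\bP_y(X_t=w)\preceq t^{-2}$ give
\begin{equation}\label{eq:faint}
\bP_y\bigl(E\cap\{X[t,\infty)\text{ hits }S\}\bigr)\leq k\delta\,\bP_y(E)+O(k/L).
\end{equation}

\begin{lemma}\label{lem:faint}
From any starting point, $X[0,\infty)\cap B(LR)$ is faint with probability $1-O(1/L)$.
\end{lemma}

\begin{proof}
We have $LR\leq L^2\sqrt N$ and $t\geq NL^{-11}$. By Markov's inequality, it suffices to show that the expected number of points $w$ counted in the definition is $O(N^2L^{-24})$.

Let $s=\rho_{14}$. The expected number of $w\in B(LR)$ for which $X$ visits $B(w,s)$ is $O(s^2(LR)^2)=O(N^2L^{-24})$. For the other points, fix $w$, let $\tau=\lfloor N^{1/4}\rfloor$, and put
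\[
f(z)=\frac{\one(\|z\|\leq2LR)}{(\|z-w\|\vee s)^2},\qquad\Phi=\sum_{b\geq0}f(X_{b\tau})\capa\bigl(X[b\tau,(b+1)\tau]\bigr).
\]
Each block of the walk has diameter at most $\tau\leq s/2$. So if $X$ avoids $B(w,s)$, then an independent walk from $w$ hits $X[0,\infty)\cap B(LR)$ with probability $O(\Phi)$.

Within a block, $f(X_{b\tau})$ is bounded by a constant multiple of $\one(\|X_u\|\leq3LR)(\|X_u-w\|\vee s)^{-2}$ at every time $u$ of the block. Thus \eqref{eq:cap} and \eqref{eq:conv} show that, from any starting point,
\[
\bE\,\Phi\preceq\frac{\tau}{\log\tau}\sum_{b\geq0}\bE f(X_{b\tau})\preceq\frac{\log L}{\log N}=(\log N)^{-3/4}.
\]
Each term of $\Phi$ is at most $(\tau+1)/s^2$, which is smaller still. By \eqref{eq:khas}, the probability that $\Phi\geq c\delta$ is $O(\exp[-c'(\log N)^{5/12}])=O(L^{-32})$. Since $|B(LR)|\preceq N^2L^8$, the claim follows.
\end{proof}

We now describe a conditioning that will be used twice. Let $T_1$ be the forest obtained from $\xi$ by a rule with priority order $V^c,\{0\}$, and condition on $\gamma\subseteq T_1$, where $\gamma_0=0$ and $\len(\gamma)=n$. Then $\gamma\subseteq U$, and $\zeta=\xi|_{\Lambda\setminus\gamma}$ is uniform by Lemma~\ref{lem:rule}.

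Let $T_2$ be the forest on $\Lambda\setminus\gamma$ obtained from $\zeta$ using the priority order $\{\gamma_0\},\ldots,\{\gamma_n\},V^c$. Let $\beta$ be the path from $x$ to its root in $T_2$. It is the loop-erasure of a walk from $x$ stopped on $\gamma\cup V^c$, and it consists of $x$ alone if $x\in\gamma$. Since $W\subseteq F_\zeta(\gamma)$, the identity \eqref{eq:priority} shows that
\begin{equation}\label{eq:beta}
\text{if $x\in W$ then the root of $\beta$ lies on $\gamma$.}
\end{equation}
Set $D=\Lambda\setminus(\gamma\cup\beta)$. By Lemma~\ref{lem:rule} again,
\begin{equation}\label{eq:double}
\text{given $\gamma$ and $\beta$, the forest $T_2|_D$ is uniform and $\xi|_D$ is uniform on $\cK(D)$.}
\end{equation}
Here and below, conditioning on $\gamma$ means conditioning on the event $\gamma\subseteq T_1$.

The first application shows that $U$ cannot be long and thin.

\begin{lemma}\label{lem:thin}
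Let $T_1$ be as above. Let $M$ be the number of $z\in U\setminus\{0\}$ whose path from $0$ in $T_1$ is not tame or has length greater than $n_+$. Then $\langle x\rangle^2\,\E\bigl[M\one(x\in W,\ |U|<2v)\bigr]$ is negligible, uniformly in $x$, $V$ and the rule.
\end{lemma}

\begin{proof}
Only paths of length less than $2v$ contribute. For such a path $\gamma$, we have $\P(x\in W\mid\gamma)\preceq v^2\langle x\rangle^{-2}$ by \eqref{eq:beta}. So the paths that are not tame are dealt with by Lemma~\ref{lem:tame}. The remaining paths have total weight $O(v\log v)$ by Lemma~\ref{lem:carry}. It therefore suffices to prove that
\begin{equation}\label{eq:thin}
\P(x\in W,\ |U|<2v\mid\gamma)\preceq v^2\langle x\rangle^{-2}e^{-ch}
\end{equation}
whenever $\gamma$ is tame and has length $n\in(n_+,2v)$.

Partition $\Z^4$ into cubes $Q$ of side $\ell=\lceil h\sqrt N\rceil$. Let $Q^+$ be the concentric cube of side $3\ell$, and let $n_Q=|\gamma\cap Q|\preceq h\ell^2$. Note that $n/(h\ell^2)\succeq h$.

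Consider $\Xi=\sum_Qn_Q\one(X\text{ visits }Q^+)$. From any starting point $w$, its mean is at most a constant multiple of $\ell^2\sum_{z\in\gamma}\bG(w,z)\leq h\ell^2$. One step of the walk contributes $O(h\ell^2)$ to it, and it is zero unless the walk enters $B(3v)$. By \eqref{eq:khas},
\[
\bP_x(\Xi\geq n/2)\preceq v^2\langle x\rangle^{-2}e^{-ch}.
\]
So we may restrict to paths $\beta$ that are rooted on $\gamma$ and for which $\sum_Qn_Q\one(\beta\cap Q^+\neq\emptyset)<n/2$. These paths have total probability $O(v^2\langle x\rangle^{-2})$. Fix one of them, and choose a family of cubes with $n_Q>0$ such that the sets $Q^+$ are disjoint from each other and from $\beta$, and $\sum n_Q\succeq n$.

Encode $\xi|_D$ by a rule with priority order $D^c\setminus\gamma,\ \gamma$. The fire $F_\xi(V^c)$ avoids $\gamma$, so its intersection with $D$ lies in $F_{\xi|_D}(D^c\setminus\gamma)$. Hence every vertex whose root in the new forest lies on $\gamma$ belongs to $U$.

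This forest is uniform by \eqref{eq:double}, so we may generate it with stacks. Let $Y_Q$ be the number of $y\in Q^+$ whose stack walk hits $\gamma$ before leaving $Q^+$. Then $|U|\geq\sum Y_Q$, and the $Y_Q$ in our family are independent and at most $81\ell^4$. By tameness, the walk from $y$ hits $\gamma$ before leaving $Q^+$ with probability at least $h^{-1}\sum_{z\in\gamma\cap Q}\bG_{Q^+}(y,z)$, where $\bG_{Q^+}$ is the Green's function killed outside $Q^+$. Summing over $y$ gives $\E Y_Q\succeq n_Q\ell^2/h$.

The sum $\sum Y_Q$ therefore has mean $\mu\succeq n\ell^2/h\geq vh^5$. By Chernoff's bound, it is less than $2v$ with probability at most $e^{-c\mu/\ell^4}\leq e^{-c'h}$. This proves \eqref{eq:thin}.
\end{proof}

\section{The preceding wave}

In this section we prove Proposition~\ref{prop:main}. Put $n_0=\lfloor\rho_2^2/h\rfloor$ and $q=L/n_0$. Independently of $\xi$ and of each other, make each vertex of $\Lambda$ a gate with probability $q$, and give it a uniformly chosen entrance. From now on $T_1$ is the forest given by the gate rule. By Lemma~\ref{lem:rule}, the forest $T_1$ is independent of the gates. Given $\gamma$, so is $\beta$, and \eqref{eq:double} holds conditionally on the gates.

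Call $\gamma$ \textbf{good} if it is tame and faint, has length at most $n_+$, and does not visit $B(2\rho_2)$ after first leaving $B(\rho_1)$. Call $\beta$ \textbf{good} if its root lies on $\gamma$, it avoids $B(\rho_1)$, and $\beta\cap B(R)$ is faint.

\begin{lemma}\label{lem:key}
Let $k\geq1$ be a fixed integer. If $\gamma$ and $\beta$ are good then
\[
\P\bigl(x\in W,\ U\subseteq B(R)\mid\gamma,\beta\bigr)\preceq\delta^k,
\]
where the implicit constant depends only on $k$.
\end{lemma}

\begin{proof}
Let $\gamma_i$ be the root of $\beta$, and set
\[
S=\gamma\cup(\beta\cap B(R)),\qquad K=(\gamma\setminus\{0\})\cap B(2\rho_2).
\]
The set $S$ is a union of two faint sets, and $D^c\setminus S=V^c\cup(\beta\setminus B(R))$. Let $\cJ$ be the set of special indices $j$ with $\gamma_j\in K$, and let $m=|\cJ|$. Since $\gamma_i\notin B(\rho_1)$ and $\gamma$ is good, every $j\in\cJ$ satisfies $j<i$.

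\medskip\noindent\textbf{Step 1: There are many well separated special indices.}
By tameness, $i>n_0$ and $\gamma_1,\ldots,\gamma_{n_0}\in B(\rho_2)$. Start a walk at one of these vertices, say $z$. It leaves $B(2\rho_2)$ by time $t$ with negligible probability, and by \eqref{eq:faint} it visits $S$ after time $t$ with probability $o(1)$. So its last visit to $S$ is in $K\cup\{0\}$ with probability at least $1/2$, that is,
\[
\sum_{z'\in K\cup\{0\}}\bG(z,z')e_S(z')\geq\frac12.
\]
Summing over $z$ and using tameness gives $\sum_{z'\in K}e_S(z')\succeq n_0/h$. We also have $n_0\leq|K|\preceq h\rho_2^2$.

Each index is special with probability $q/8$, independently. The expected number of pairs of indices in $\cJ$ whose vertices are within distance $\rho_4$ is $O(q^2|K|h\rho_4^2)=O(h^4/L^2)$. Together with Chebyshev's inequality, this shows that with probability $1-O(h/L)$,
\begin{equation}\label{eq:J}
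m\preceq Lh^2,\qquad\sum_{j\in\cJ}e_S(\gamma_j)\succeq L/h,\qquad\|\gamma_j-\gamma_{j'}\|>\rho_4\ \text{ for all distinct }j,j'\in\cJ.
\end{equation}
Condition on the gates that lie on $\gamma$, and assume that \eqref{eq:J} holds.

\medskip\noindent\textbf{Step 2: Reduction to a comparison of two uniform forests.}
For $j\in\cJ$, let $\cY_j$ be the set of neighbours of $\gamma_j$ in $D$. For a forest $T$ on $D$, define
\begin{align*}
H_j^-(T)&=\#\{y\in\cY_j:\text{the root of $y$ is in }\gamma[0,j-1]\},\\
H_j^+(T)&=\#\{y\in\cY_j:\text{the root of $y$ is in $\gamma[0,j-1]$, and its path has no gate in $D$}\}\\
&\quad+\#\{y\in\cY_j:\text{the root of $y$ is in }D^c\setminus S\},
\end{align*}
and let $H^\pm=\sum_{j\in\cJ}H_j^\pm$.

Let $T_3$ be the forest on $D$ obtained from $\xi|_D$ by the following rule. In an initial stage, complete the fire from $D^c\setminus S$. Then, in stages $j=0,1,\ldots,\len(\gamma)$, query for as long as possible those available edges whose head is not a gate and whose tail lies in $\gamma[0,j]\cup D$. Finally query the remaining edges. We claim that
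\begin{equation}\label{eq:compare}
\text{if $x\in W$ and $U\subseteq B(R)$ then }H^-(T_2|_D)\geq H^+(T_3).
\end{equation}

Take $i_*$ and the sets $C_j$ from Lemma~\ref{lem:gates}. If $x\in W$ then $i\leq i_*$ by \eqref{eq:priority}, so the lemma applies to every $j\in\cJ$. Write $d_j=\deg_{\gamma[0,j-1]}(\gamma_j)$. A vertex whose path in $T_2$ meets $\beta$ has root $\gamma_i$, and $i>j$. So by \eqref{eq:priority}, the number of neighbours of $\gamma_j$ in $F_\zeta(\gamma[0,j-1])$ is exactly $d_j+H_j^-(T_2|_D)$.

If $U\subseteq B(R)$ then $D^c\setminus S\subseteq U^c$. Since $U^c$ is a completed fire, every vertex burnt in the initial stage of the new rule lies in $U^c\subseteq C_j$. By Lemma~\ref{lem:gates}(a) and induction, every vertex of $D$ burnt by the end of stage $j-1$ lies in $C_j$. This includes every vertex counted by $H_j^+(T_3)$, because all the edges of its path have been queried by then. Hence $\deg_{C_j}(\gamma_j)\geq d_j+H_j^+(T_3)$. Now Lemma~\ref{lem:gates}(b) gives \eqref{eq:compare}.

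We know nothing about the joint law of $T_2|_D$ and $T_3$. However, each is a uniform forest on $D$ that is independent of the gates. It therefore suffices to find a number $\theta$ such that, for a uniform forest $T$ on $D$ independent of the gates,
\begin{equation}\label{eq:theta}
\P(H^-(T)\geq\theta)+\P(H^+(T)<\theta)\preceq\delta^k.
\end{equation}

\medskip\noindent\textbf{Step 3: Local counts.}
Generate $T$ with stacks, and let $Q_j=B(\gamma_j,\rho_5)$. These balls are disjoint and lie in $B(\rho_1)$. Call $y\in\cY_j$ \emph{local} if its stack walk reaches $D^c$ by time $t$ without leaving $Q_j$. Define
\begin{align*}
a_y&=\one(\text{$y$ is local and its root is in }\gamma[0,j-1]),\\
l_y&=\one(\text{$y$ is not local}),\\
r_y&=\one(\text{$y$ is not local and its root is in }S).
\end{align*}
Write $\mathbf a,\mathbf l,\mathbf r$ for the sums of these variables over all $j\in\cJ$ and $y\in\cY_j$. We always have $H^-\leq\mathbf a+\mathbf r$.

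The probability that one of these stack walks visits a gate in $D$ during its first $t$ steps is $O(mqt)=O(h^2/L^4)$. If none does, then $H^+\geq\mathbf a+\mathbf l-\mathbf r$.

Let $\lambda=\E\mathbf l$. A walk from $y\in\cY_j$ that never hits $S$ is not stopped inside $Q_j$, so \eqref{eq:J} gives
\[
\lambda\geq\sum_{j\in\cJ}e_S(\gamma_j)\succeq L/h.
\]
The variables $a_y$ and $l_y$ with $y\in\cY_j$ depend only on the stacks in $Q_j$. So $\mathbf a$ and $\mathbf a+\mathbf l$ have variance $O(m)$, and each is within $\lambda/4$ of its mean except with probability $O(m/\lambda^2)=O(h^4/L)$. Taking $\theta=\E\mathbf a+\lambda/2$, we see that \eqref{eq:theta} will follow from
\begin{equation}\label{eq:return}
\P(\mathbf r\geq\lambda/4)\preceq\delta^k.
\end{equation}

\medskip\noindent\textbf{Step 4: Few of the long paths return.}
Take distinct $j_1,\ldots,j_k\in\cJ$, and vertices $y_s\in\cY_{j_s}$ for $1\leq s\leq k$. Run Wilson's algorithm from $y_1,\ldots,y_k$ in this order, using the stacks. Continue each walk independently after it is stopped, to obtain independent simple random walks $X^1,\ldots,X^k$. Let $\Omega$ be the event that the following all hold.
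\begin{enumerate}
\item[(i)] $X^s$ never visits $Q_{j_{s'}}$ for $s'\neq s$.
\item[(ii)] Each set $X^s[0,\infty)\cap B(LR)$ is faint.
\item[(iii)] For each $y_s$ with root in $S$, the path from $y_s$ in $T$ is contained in $B(LR)$.
\end{enumerate}
Condition (i) fails with probability $O(\rho_5^2/\rho_4^2)=O(L^{-2})$. Condition (ii) fails with probability $O(1/L)$ by Lemma~\ref{lem:faint}. If (iii) fails, then the stack walk from some $y_s$ returns to $B(R)$ after leaving $B(LR)$, which has probability $O(L^{-2})$. Thus $\P(\Omega^c)\preceq1/L$.

Suppose that $\Omega$ occurs and that $r_{y_s}=1$. By (i), when $X^s$ starts, the stacks in $Q_{j_s}$ are untouched and no earlier path enters this ball. So $X^s$ agrees with the stack walk from $y_s$ until it leaves the ball or reaches $D^c$. By (iii), the algorithm stops $X^s$ at a vertex of
\[
S^s=S\cup\bigcup_{s'<s}\bigl(X^{s'}[0,\infty)\cap B(LR)\bigr).
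\]
Since $y_s$ is not local, there are two possibilities. Either $X^s$ leaves $Q_{j_s}$ by time $t$, which has negligible probability, or it stays in $Q_{j_s}\cap D$ up to time $t$ and hits $S^s$ later.

Condition on the earlier walks, and suppose that they satisfy (ii). Then $S^s$ is a union of at most $k+1$ faint sets. By \eqref{eq:faint}, the two possibilities together have conditional probability at most $(k+1)\delta\,\E l_{y_s}+O(1/L)$. Multiplying these bounds gives
\[
\P(r_{y_1}=\cdots=r_{y_k}=1)\preceq\delta^k\prod_{s=1}^k\E l_{y_s}+\frac1L.
\]

Let $\mathbf r'$ be the number of $j\in\cJ$ such that $r_y=1$ for some $y\in\cY_j$, so that $\mathbf r\leq8\mathbf r'$. Summing the last display gives $\E\binom{\mathbf r'}k\preceq\delta^k\lambda^k+m^k/L$. Since $m/\lambda\preceq h^3$ and $\lambda\to\infty$, Markov's inequality yields
\[
\P(\mathbf r\geq\lambda/4)\leq\P(\mathbf r'\geq\lambda/32)\preceq\delta^k+h^{3k}/L\preceq\delta^k.
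\]
This is \eqref{eq:return}, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For bounded $v$ the claim follows from \eqref{eq:onewave}, so we take $v$ large. Let $M$ be as in Lemma~\ref{lem:thin}. The event $\{x\in W,\ |U|<2v,\ M\geq1\}$ has probability at most a negligible multiple of $\langle x\rangle^{-2}$.

If $M=0$ and $|U|\geq v$, then $U\subseteq B(R)$, and $T_1$ contains at least $v-1$ tame paths from $0$ of length between $1$ and $n_+$. It therefore suffices to bound
\begin{equation}\label{eq:sum}
\frac1v\sum_\gamma\pi(\gamma)\,\P\bigl(x\in W,\ U\subseteq B(R)\mid\gamma\bigr),
\end{equation}
where the sum is over tame paths of length at most $n_+$.

By Lemma~\ref{lem:carry}, these paths have total weight $O(n_+\log N)$. If one of them is not good, then any walk that carries it either has a trace in $B(LR)$ that is not faint, or returns to $B(2\rho_2)$ after leaving $B(\rho_1)$. By Lemmas~\ref{lem:carry} and~\ref{lem:faint}, the paths that are not good have total weight $O(L^{-1}n_+\log N)$. For these paths we use the bound $\P(x\in W\mid\gamma)\preceq R^2\langle x\rangle^{-2}$, which follows from \eqref{eq:beta}.

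Now let $\gamma$ be good. The probability that $\beta$ is good is $O(R^2\langle x\rangle^{-2})$. If $\beta$ is rooted on $\gamma$ but is not good, then the walk from $x$ either hits $B(\rho_1)$, or hits $B(R)$ and afterwards has a trace in $B(LR)$ that is not faint. This has probability $O((\rho_1^2+R^2/L)\langle x\rangle^{-2})=O(L^{-1}R^2\langle x\rangle^{-2})$.

Combining these estimates with Lemma~\ref{lem:key}, we find that for each fixed $k$ the sum \eqref{eq:sum} is at most a constant multiple of
\[
\frac{n_+R^2\log N}{v}\Bigl(\delta^k+\frac1L\Bigr)\langle x\rangle^{-2}\preceq h^{10}\delta^k\langle x\rangle^{-2}=(\log N)^{30-k/3}\langle x\rangle^{-2}.
\]
Taking $k\geq3A+90$ completes the proof.
\end{proof}

\section{The first wave}

It remains to pass from $W$ to $W_1$. We first sum Proposition~\ref{prop:main}, with $A=2$, over the values $v=2^jv_0$. Since $U$ converges in law to the finite set $\fT_0$, we obtain
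\[
\limsup_{V\uparrow\Z^4}\P_V(x\in W,\ |U|\geq v_0)\preceq\frac{\langle x\rangle^{-2}}{\log v_0}.
\]
By \eqref{eq:onewave}, we may therefore fix a constant $v_0$ such that
\begin{equation}\label{eq:tight}
\liminf_{V\uparrow\Z^4}\P_V(x\in W,\ |U|<v_0)\succeq\langle x\rangle^{-2}\qquad\text{for every $x\in\Z^4$.}
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $V\supseteq B(v_0)$, and let $E$ be an increasing event for the heights on $\Lambda$. Then
\[
\nu_V\bigl(\eta(0)=7,\ \eta|_\Lambda\in E\bigr)\succeq\P_V\bigl(7-\xi\in E,\ |U|<v_0\bigr).
\]
\end{lemma}

\begin{proof}
The set $U$ is connected, because a component of $U$ not containing $0$ would violate the definition of $\cK(\Lambda)$. So if $|U|<v_0$ then $U\subseteq B(v_0)$.

For such a $\xi$, define $\tilde\xi$ on $V$ to be $0$ on $B(v_0)$ and equal to $\xi$ elsewhere. For $\tilde\xi$, the fire from $V^c$ burns $V\setminus U$ since $\tilde\xi\leq\xi$, and then burns $U$ since $\tilde\xi$ vanishes there. Hence $\tilde\xi\in\cK(V)$. The recurrent sandpile $\eta=7-\tilde\xi$ has $\eta(0)=7$ and $\eta|_\Lambda\geq7-\xi$.

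The map $\xi\mapsto\tilde\xi$ is at most $8^{|B(v_0)|}$-to-one. Moreover $|\cK(V)|\leq8|\cK(\Lambda)|$, because restriction maps $\cK(V)$ into $\cK(\Lambda)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onepoint}]
The upper bound is Dhar's formula. For the lower bound, fix $x$. Since $\fT_0$ is finite, \eqref{eq:tight} remains true if we add the condition $W\subseteq B(r)$, for a sufficiently large $r=r(x)$.

Let $E$ be the event that the fire from $\{0\}$, confined to $B(r)$, reaches $x$. This event is increasing and depends on finitely many heights. Applying Lemma~\ref{lem:transfer} and letting $V\uparrow\Z^4$ gives $\nu(x\in W_1)\succeq\langle x\rangle^{-2}$. The last assertion of the theorem now follows from Dhar's formula.
\end{proof}

For Theorem~\ref{thm:main} we also need a second moment estimate.

\begin{lemma}\label{lem:second}
We have $\E_V|W\cap B(r)|^2\preceq r^6/\log r$ for every integer $r\geq2$ and every $V$.
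\end{lemma}

\begin{proof}
For finite $S$, define
\[
\Psi(S)=\sum_{y\in B(r)}\bP_y(X\text{ hits }S),\qquad\phi(z)=\sum_{y\in B(r)}\bG(y,z)\asymp\frac{r^4}{(r+\|z\|)^2}.
\]
Then $\Psi$ is subadditive and $\Psi(S)\leq\capa(S)\max_S\phi$. Also, $\phi$ changes by at most a constant factor over distances up to $r$.

By Wilson's algorithm, two vertices $x$ and $y$ both have root $0$ only if the walk from $x$ hits $0$ and the walk from $y$ hits the trace of the first walk up to that time. We sum over $x,y\in B(r)$, reverse the first walk, and cut it into blocks $I_b=X[br,(b+1)r]$. This gives
\[
\E_V|W\cap B(r)|^2\leq\sum_{u\geq0}\bE_0\bigl[\one(X_u\in B(r))\Psi(X[0,u])\bigr]\leq\sum_{b\geq0}\bE_0\bigl[\Psi(I_b)\,\#\{u\geq br:X_u\in B(r)\}\bigr].
\]
Given the walk up to time $(b+1)r$, the last count has mean $O(\phi(X_{br}))$. Given the walk up to time $br$, the mean of $\Psi(I_b)$ is $O(\phi(X_{br})\,r/\log r)$ by \eqref{eq:cap}. The sum is therefore at most a constant multiple of
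\[
\frac r{\log r}\sum_{b\geq0}\bE_0\phi(X_{br})^2\preceq\frac1{\log r}\sum_{z\in\Z^4}\bG(0,z)\phi(z)^2\preceq\frac{r^6}{\log r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the lower bounds remain to be proved. Let
\[
Y=\bigl|W\cap B(2r)\setminus B(r)\bigr|\,\one(|U|<v_0).
\]
For all sufficiently large $V$, we have $\E_VY\succeq r^2$ by \eqref{eq:tight}, and $\E_VY^2\preceq r^6/\log r$ by Lemma~\ref{lem:second}. The Paley--Zygmund inequality, applied to the law of $Y$ given $Y>0$, shows that
\begin{equation}\label{eq:PZ}
\P_V\Bigl(Y\geq\tfrac12\E_V[Y\mid Y>0]\Bigr)\geq\frac{(\E_VY)^2}{4\,\E_VY^2}\succeq\frac{\log r}{r^2}.
\end{equation}
On this event, $|U|<v_0$ and $W\not\subseteq B(r)$. The event that the fire from $\{0\}$ leaves $B(r)$ is increasing and depends on finitely many heights. So Lemma~\ref{lem:transfer} gives $\nu(W_1\not\subseteq B(r))\succeq r^{-2}\log r$, as required.

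Now fix $\varepsilon>0$. By \eqref{eq:HS}, for large $r$ and then large $V$,
\[
\tfrac12\E_V[Y\mid Y>0]\geq\frac{\E_VY}{2\,\P_V(W\not\subseteq B(r))}\geq\frac{r^4}{(\log r)^{1+\varepsilon}}.
\]
Given a large $n$, choose the least $r$ for which the right-hand side is at least $n$, so that $r^2\asymp\sqrt n(\log n)^{(1+\varepsilon)/2}$. On the event in \eqref{eq:PZ} we then have $|W|\geq n$. The event that the fire from $\{0\}$ has at least $n$ vertices is again increasing and depends on finitely many heights. Lemma~\ref{lem:transfer} therefore gives
\[
\nu(|\Av|\geq n)\geq\nu(|\AvC|\geq n)\geq\nu(|W_1|\geq n)\succeq\frac{(\log n)^{(1-\varepsilon)/2}}{\sqrt n}.
\]
Since $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
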